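# The Granville–Ono theorem in higher level and in every affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville and Ono proved that $e$-cores of every size exist when $e\ge4$. We prove the higher-level version conjectured by Chapelier-Laget, Gerber, Jacon and Lecouvey. For every $e\ge5$ and every dominant weight, we determine for which large $N$ the Ariki–Koike algebra of rank $N$ has a block of defect zero. The threshold is independent of $e$, and one family of weights misses a whole residue class. We also determine the affine types in which generalised cores of every size exist.

## 1. Introduction

Let $W$ be the Weyl group of an affine Kac–Moody algebra and let $\Lambda=\sum m_i\Lambda_i\ne0$ be a dominant weight. The *atomic length* of $w\in W$ is $\mathrm{ht}(\Lambda-w\Lambda)$ [CG]. We call these numbers the *sizes* of $\Lambda$, and we call $\Lambda$ *universal* if every nonnegative integer is a size.

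In type $A_{e-1}^{(1)}$, the sizes of $\Lambda_0$ are the sizes of $e$-core partitions. More generally, $N$ is a size of $\Lambda$ exactly when the Ariki–Koike algebra of rank $N$ attached to $(e,\Lambda)$ has a block of defect zero [F, JL].

**Previous results.** In type $A_{e-1}^{(1)}$:

- $\Lambda_0$ is universal if and only if $e\ge4$ (Granville–Ono [GO]). Brunat, Chapelier-Laget and Gerber [BCG] gave a constructive proof for $e=4$ and raised the question of analogues in other types.
- Chapelier-Laget, Gerber, Jacon and Lecouvey proved that $\Lambda_0+\dots+\Lambda_{e-1}$ is universal if and only if $e\ge5$. They conjectured universality for sums of consecutive fundamental weights [CGJL, Conjecture 3.18].
- Gerber and Norton [GN] settled further cases with small $e$ and small level.

In type $C_n^{(1)}$ the sizes of $\Lambda_0$ are those of self-conjugate $2n$-cores. The size $2$ never occurs, and for $n\ge4$ all others do [BDFKS]. Type $A_{2n}^{(2)}$ with $2n+1\ge7$ prime is the existence theorem for bar cores [EM, K]. Types $B_3^{(1)}$ and $D_4^{(2)}$ follow from a theorem of Sun [S].

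**New results.** Part (i) of the first theorem is the conjecture of [CGJL].

**Theorem A.** *In type $A_{e-1}^{(1)}$:*

*(i) if $e\ge5$, then $\Lambda_0+\Lambda_1+\dots+\Lambda_{\ell-1}$ is universal for all $1\le\ell\le e$;*

*(ii) if $e\ge38$, then every nonzero sum of distinct fundamental weights is universal.*

The second theorem treats all weights. Scaling $\Lambda$ scales its sizes, so we may assume $\gcd(m_i)=1$. Let $\ell=\sum m_i$, and choose $f:\mathbb Z\to\mathbb Z$ with $f_{p+1}-f_p=m_{p\bmod e}$.

Call $\Lambda$ *exceptional* if $e\mid\ell$ and, modulo $e$, all of $f_1,\dots,f_e$ equal some $a$, apart from two entries $f_i\equiv a+b$ and $f_j\equiv a-b$.

**Theorem B.** *For every $M$ there is $N_0(M)$ with the following property. Let $e\ge5$, and let $\Lambda$ be a weight of type $A_{e-1}^{(1)}$ with $\gcd(m_i)=1$ and all $m_i\le M$.*

*(i) If $\Lambda$ is not exceptional, every $N\ge N_0(M)$ is a size.*

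*(ii) If $\Lambda$ is exceptional, no $N\equiv b(i-j)\pmod e$ is a size, and every other $N\ge N_0(M)$ is a size.*

For example, $\Lambda_{e-1}+(e-2)\Lambda_0+\Lambda_1$ has no size congruent to $-1$ modulo $e$.

**Theorem C.** *Let the affine Dynkin diagram have $n+1$ nodes, labelled as in [BCG]. Then $\Lambda_0$ is universal if and only if $n\ge3$ and the type is neither $C_n^{(1)}$ nor $F_4^{(1)}$. In type $F_4^{(1)}$ the only missing size is $4$.*

We do not compute $N_0(M)$, and the bound $38$ is not optimised. No step uses a computer.

**Method.** The main tool is an analogue, for the root lattice $\mathsf A_4$, of Cauchy's lemma from the polygonal number theorem. With it, five coordinates produce whole arithmetic progressions of sizes. The remaining coordinates select the residue class.

We write $[a,b]$ for an interval of integers. We freely use the three-square theorem, including Gauss's result that a positive integer congruent to $3$ modulo $8$ is a sum of three odd squares with no common factor.

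## 2. A Cauchy lemma for $\mathsf A_4$

Let $\mathsf A_{n-1}=\{q\in\mathbb Z^n:\sum q_i=0\}$, $Q(q)=\frac12|q|^2$, and $r=(2,1,0,-1,-2)$.

**Lemma 1.** *If $A,B$ are integers with $B^2<20A$ and $5\nmid B$, then some $q\in\mathsf A_4$ has $Q(q)=A$ and $(q,r)=B$.*

*Proof.* We first embed the positive definite binary lattice with Gram matrix $\begin{pmatrix}10&B\\B&2A\end{pmatrix}$ in $\mathsf A_4\otimes\mathbb Z_\pi$, for each prime $\pi$.

For $\pi\ne5$, the lattice $\mathsf A_4\otimes\mathbb Z_\pi$ is even unimodular of rank $4$. So it is $H\perp U$, with $H$ a hyperbolic plane and $U$ even unimodular of rank $2$. On $U$ the form $Q$ takes every unit value. Choose $x\in U$ with $Q(x)=5$, then $y\in U$ with $(x,y)=B$, then $z\in H$ with $Q(z)=A-Q(y)$. The pair $x,\ y+z$ gives the embedding.

For $\pi=5$, put $u=(1,-2,0,2,-1)$, so that $u\perp r$ and $|u|^2=10$. Choose $z\in\mathbb Z_5$ with $z^2=20A-B^2$ and $z\equiv-2B\pmod 5$. Since $r\equiv2u\pmod5$, the vector $(Br+zu)/10$ is $5$-integral. Together with $r$ it gives the embedding.

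Hence the binary lattice embeds in some lattice in the genus of $\mathsf A_4$ [O, 102:5]. This genus has one class, since $\mathsf A_4$ is the only even positive definite lattice of rank $4$ and determinant $5$. Finally, the vectors of norm $10$ in $\mathsf A_4$ are exactly the permutations of $r$. ∎

In particular, the lemma applies when $A\ge1$ and $1\le|B|\le4$, and when $A\ge2$ and $B=\pm6$. We combine it with the following observation.

**Covering principle.** Suppose all of $[0,R]$ are sizes. Let $E$ be a set of integers such that $x+jK$ is a size for all $x\in E$ and $j\ge1$. If the elements of $E$ not exceeding $R$ meet every class modulo $K$, then every nonnegative integer is a size.

## 3. Configurations in type $A$

Put $K=e\ell$. The elements of $W\Lambda$ correspond to the sequences $y=f\circ w$, with $w$ an affine permutation. The weight corresponding to $y$ takes the value $y_{p+1}-y_p$ on $\alpha_p^\vee$. The reflection $s_p$ exchanges $y_p$ and $y_{p+1}$ periodically, and adds $y_{p+1}-y_p$ to the size $|y|$.

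Put $v_p=ey_p-\ell p$, which has period $e$. Let $\|v\|^2=\sum_{p=1}^e(v_p-\bar v)^2$, where $\bar v$ is the mean. Then
$$|y|=\sum_{1\le p\le e,\ p<p'}\max(y_p-y_{p'},0)=\frac{\|v(y)\|^2-\|v(f)\|^2}{2K}.\tag{1}$$
Indeed, both expressions vanish at $f$ and change by $y_{p+1}-y_p$ under $s_p$.

Both expressions are invariant under shifting the index and under adding a constant to $y$. So we may call any integer sequence with $y_{p+e}=y_p+\ell$ a *configuration*, provided its residues modulo $\ell$ over one period agree with those of $f$, up to order and an additive constant. The number (1) is then a size. We call the indices $p$ *places*, and we specify $y$ by a window of $e$ consecutive entries.

For $q\in\mathsf A_{e-1}$, formula (1) gives
$$|y+\ell q|=|y|+KQ(q)+(v,q).\tag{2}$$
Taking $q$ supported on five places and applying Lemma 1 gives the following.

**Lemma 2.** *Suppose five consecutive entries of $y$ form an arithmetic progression with difference $c$, and let $t=|ec-\ell|$. Then $|y|+KA+tB$ is a size whenever $B^2<20A$ and $5\nmid B$.*

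Now let $z=(z_1\le\dots\le z_n)$ occupy $n\le e$ consecutive places, with steps $d_i=z_{i+1}-z_i$. Permuting this block increases the size by an element of
$$I(z)=\Big\{\sum i z_i-\sum i z_{\sigma(i)}:\sigma\in S_n\Big\},$$
whatever the other entries are. The largest element of $I(z)$ is
$$R(z)=\sum_{i<j}(z_j-z_i)=\sum_i d_i\,i(n-i),$$
and reversal shows that $I(z)=R(z)-I(z)$. Results on finite type related to the next lemma are in [CG] and [CGJL, Theorem 4.2].

**Lemma 3.** *(a) If all $d_i\le M$, consecutive elements of $I(z)$ differ by at most $2M$.*

*(b) If all $d_i\le1$, then $I(z)=[0,R(z)]$, unless $n\ge3$ and the steps are $(1,0,\dots,0,1)$. In that special case only $n-1$ is missing.*

*Proof.* We use induction on $n$. Delete the last or the first entry of $z$ to obtain $z'$ or $z''$. Both $I(z')$ and $I(z'')$ lie in $I(z)$, and
$$R(z')+R(z'')-R(z)=\sum_i d_i\big(i(n-i)-n\big).\tag{3}$$
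The coefficient of $d_i$ is $-1$ for $i=1$ and $i=n-1$, and at least $n-4\ge0$ otherwise. Since $I(z)\supseteq I(z')\cup(R(z)-I(z''))$, part (a) follows.

For (b), check the special case and the steps $(1,1,1)$ directly. In all other cases (3) is at least $-1$, so
$$\max(R(z'),R(z''))\ge\lfloor R(z)/2\rfloor.$$
If one of $z',z''$ is special, the other is nonconstant and not special, so it supplies the missing value $n-2$. Thus $I(z)\supseteq[0,\lfloor R(z)/2\rfloor]$, and symmetry finishes the proof. ∎

## 4. Proof of Theorem A

### 4.1. Part (ii)

The average of $R(z)$ over the $e$ blocks of $f$ of length $n$ is $\ell(n^3-n)/(6e)$. A special block has $R(z)<K$, because it requires $\ell\ge2$.

Taking $n=e$ in Lemma 3 shows that all of $[0,K+15]$ are sizes.

Now take $n=e-17$. Then $n^3-n\ge6e^2$ for $e\ge38$, so some block has $I(z)\supseteq[0,K]$. Among the other $17$ entries, either five are equal, or each value occurs at most four times.

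In the second case five consecutive values $c,\dots,c+4$ occur. Move the surplus copies of $c+1$ and $c+2$ just to the left of the last $c$. Move the surplus copies of $c+3$ just to the right of the first $c+4$. This adds at most $3+9+3=15$ to the size.

In both cases Lemma 2 applies. With $B=-1$, it shows that every $N\ge K+15$ is a size.

### 4.2. Part (i) outside a finite list

By [GO] and [CGJL] we may assume $2\le\ell<e$. Put $s=e-\ell$. A window is a configuration exactly when one class modulo $\ell$ occurs $s+1$ times and every other class occurs once.

Apply Lemma 3 to the windows $(0^a,1,\dots,\ell-1,\ell^b)$ with $a,b\ge1$, where exponents denote repetition. It shows that all of $[0,R_0]$ are sizes, where $R_0$ is the sum of the $\ell$ largest of the numbers $i(e-i)$, $1\le i<e$. In particular $R_0\ge K-\ell$.

Split a window into a *head* of five entries in arithmetic progression and a *tail* $z$ of $n=e-5$ entries. The numbers $KA+tB$ with $A\ge1$ and $1\le|B|\le4$ start at $K-4t$. Consecutive ones differ by at most $\max(2t,K-8t)$. So if $I(z)=[0,R(z)]$ and
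$$R(z)+1\ge\max(2t,K-8t),\tag{4}$$
then every $N\ge|y|+K-4t$ is a size. In both cases below, $|y|+K-4t\le R_0$, so (4) gives universality.

*Case $s\ge4$ and $e\ge9$.* Use the head $00000$, so that $t=\ell$. Use the tail $(0^a,1,\dots,\ell-1,\ell^b)$ with $a+b=s-4$, so that $|y|=0$.

- If $s\ge6$, take $a,b\ge1$. Then $R(z)\ge\ell(e-6)$.
- If $s=5$, then $\ell\ge4$ and $R(z)=\ell(\ell^2-1)/6$.
- If $s=4$, then $\ell\ge5$ and $R(z)=\ell(\ell-1)(\ell-2)/6$.

Each of these is at least $\ell\max(2,e-8)$, which proves (4).

*Case $s\le3$ and $e\ge12$.* Use the head $43210$ and the tail $(5,\dots,\ell-1,\ell^s)$. Then $|y|=20$, $t=e+\ell$, and
$$R(z)=\frac{n^3-n}{6}-\sum_{i<s}i(n-i)\ge\frac{n^3-n}{6}-3n+5.$$
Also $2t=4n+20-2s$ and $K-8t\le(n+5)(n-11)$. So (4) holds except for $(e,\ell)=(12,9)$.

### 4.3. A table of cases

Let $B$ run over $\pm1,\dots,\pm4$, and put
$$D=\{\ell B,\ K-6\ell\}\quad\text{for the head }00000,$$
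$$D=\{sB,\ K-6s,\ 20+(e+\ell)B\}\quad\text{for the head }01234.$$
Let $S$ be a set of sizes of windows with the given head. By Lemma 2, $x+jK$ is a size for all $x\in S+D$ and $j\ge1$. The terms $20+(e+\ell)B$ come from reversing the head.

The table lists tails in parentheses, one digit per entry, with $\bar1=-1$ and $\bar2=-2$. Each tail is followed by sizes attained by its rearrangements, computed from (1) and Lemma 3. These sizes form $S$. The first six rows use the head $00000$, and the others use $01234$.

| $(e,\ell)$ | $R_0$ | Tails and sizes |
|---|---|---|
| (6,2) | 17 | $(1)$ 0; $(\bar1)$ 5 |
| (7,2) | 24 | $(01)$ 0, 1; $(\bar10)$ 5, 6 |
| (7,3) | 34 | $(12)$ 0, 1; $(\bar11)$ 5, 7; $(\bar14)$ 12, 17 |
| (8,2) | 31 | $(012)$ 0, 1, 3, 4 |
| (8,3) | 46 | $(012)$ 0, 1, 3, 4; $(\bar101)$ 5, 8 |
| (8,4) | 58 | $(123)$ 0, 1, 3, 4; $(\bar112)$ 5, 6, 7, 10 |
| (6,5) | 35 | $(4)$ 0; $(1)$ 6; $(\bar1)$ 15; $(\bar2)$ 21 |
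| (7,4) | 44 | $(44)$ 0; $(04)$ 10, 14; $(08)$ 24 |
| (7,5) | 50 | $(55)$ 0; $(27)$ 6, 11; $(38)$ 7, 12; $(\bar14)$ 15, 20 |
| (7,6) | 56 | $(45)$ 0, 1; $(35)$ 3; $(\bar12)$ 18, 21; $(\bar10)$ 25, 26 |
| (8,5) | 70 | $(555)$ 0; $(338)$ 8, 13, 18; $(227)$ 9, 14, 19; $(449)$ 10, 15, 20 |
| (8,6) | 77 | $(566)$ 0–2; $(225)$ 9; $(\bar122)$ 21, 24, 27 |
| (8,7) | 84 | $(356)$ 1–3, 5–7; $(256)$ 4, 8, 10, 11; $(\bar135)$ 26, 28 |
| (9,6) | 104 | $(5666)$ 0–3; $(3359)$ 8, 10, 12, 28 |
| (9,7) | 112 | $(5677)$ 0–7; $(2256)$ 9, 11–14, 21 |
| (9,8) | 120 | $(5678)$ 0–10; $(3567)$ 11, 12 |
| (10,7) | 147 | $(56777)$ 0–10; $(33356)$ 12–15 |
| (10,8) | 156 | $(56788)$ 0–16 |
| (10,9) | 165 | $(56789)$ 0–20; $(25678)$ 30, 31 |
| (11,8) | 200 | $(567888)$ 0–22 |
| (11,9) | 210 | $(567899)$ 0–30 |
| (11,10) | 220 | $(356789)$ 1–41 |
| (12,9) | 264 | $(5678999)$ 0–40 |

In every row, the elements of $S+D$ not exceeding $R_0$ meet every class modulo $K$. So the covering principle applies.

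For example, in row $(6,5)$ the numbers $S\pm[1,4]$ give every class modulo $30$ except $0,6,15,21$. Those four classes are given by $21+9$, $0-24$, $6+9$ and $15-24$.

It remains to treat $(6,3)$, $(6,4)$ and $e=5$.

### 4.4. The case $(6,3)$

Put $u=v/3=2y-p$. By (1), $4|y|=\|u\|^2-11/2$.

Write $16N+11=a^2+b^2+c^2$ with $a,b,c$ odd and $a+b+c\equiv1\pmod4$. Let $u\in\mathbb Z^6$ consist of $1$, $-1$, and the four numbers $(3\pm a\pm b\pm c)/4$ with an even number of minus signs. Then $\sum u_i=3$ and $\sum u_i^2=4N+7$. So $\|u\|^2=4N+11/2$, and exactly three entries of $u$ are odd.

We need places $p_i\equiv u_i\pmod2$, distinct modulo $3$ within each parity triple, such that the numbers $u_i+p_i$ have multiplicities $(4,1,1)$ modulo $3$. Work modulo $3$, and let the two triples of $u$ have sums $\delta$ and $-\delta$.

- If $\delta\ne0$, the first triple has the form $(x,x,x+\delta)$. Adding $(-x,\delta-x,2\delta-x)$ gives $(0,\delta,0)$. The other triple similarly gives $(0,-\delta,0)$.
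- If $\delta=0$, the odd triple has distinct residues, as it contains $\pm1$. So it can be sent to $(0,0,0)$. The even triple has equal or distinct residues, and in both cases it can be sent to $(0,1,2)$.

Then $y_{p_i}=(u_i+p_i)/2$ defines a configuration of size $N$.

### 4.5. The case $(6,4)$

Here $R_0=30$, and the window $012344$ has size $0$. The set $D$ contains $0,\pm2,\dots,\pm10,12$, so all even $N$ are sizes.

Let $N$ be odd. Put $u=v/2=3y-2p$, so that $12|y|=\|u\|^2-10$. By Lemma 1, choose $q\in\mathsf A_4$ with $|q|^2=12N+10$, and take $u=(q,0)$. Since $|u|^2\equiv22\pmod{24}$ and $\sum u_i=0$:

- each class modulo $3$ occurs twice in $u$;
- an odd number of entries are congruent to $2$ modulo $4$;
- exactly two entries are odd, and they are congruent modulo $4$.

Choose places $p_i\equiv u_i\pmod3$, distinct modulo $6$, so that the two odd entries receive places of opposite parity. The numbers $y_{p_i}=(u_i+2p_i)/3\equiv2p_i-u_i\pmod4$ have multiplicities $(3,1,1,1)$ modulo $4$. They form a configuration of size $N$.

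### 4.6. The case $e=5$

Here $\ell=2,3,4$, and $\|v(f)\|^2=20,20,10$ respectively. Since $\gcd(5,\ell)=1$, any integer can be written as $5y-\ell p$. So it suffices to find $v\in\mathsf A_4$ such that:

- its entries are distinct modulo $5$;
- its multiplicities modulo $\ell$ are $(4,1)$, $(3,1,1)$, $(2,1,1,1)$ respectively;
- $|v|^2=10A$, where $A=2N+2,\ 3N+2,\ 4N+1$ respectively.

Index coordinates by $\mathbb Z/5$. Let $C$ be the symmetric matrix with entries the Legendre symbols $\left(\frac{i-j}{5}\right)$. It preserves $\mathsf A_4$ and satisfies $C^2=5$ there. For $u\in\mathsf A_4$,
$$(Cu)_i\equiv\sum_j(i-j)^2u_j\equiv-2i\sum_j ju_j+\sum_j j^2u_j\pmod5.$$

By Lemma 1, choose $u$ with $Q(u)=A$ and $(u,r)=1$. Then $u$ is nonzero modulo $2$ and nonconstant modulo $5$. Permute $u$ uniformly at random and put $v=Cu$, so that $|v|^2=10A$.

Exchanging two fixed entries of $u$ that are incongruent modulo $5$ changes $\sum ju_j$ modulo $5$. So the first condition fails with probability at most $1/2$. We show that the second fails with probability at most $1/3$, using that $C$ is injective on $\mathsf A_4/\ell\mathsf A_4$.

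- *$\ell=2$.* The vector $v$ is nonzero modulo $2$, and $4$ divides $|v|^2$. So $v$ always has four odd entries.
- *$\ell=3$.* Modulo $3$, $u$ is one of the $30$ arrangements of $(1,1,-1,-1,0)$. The vector $v$ is either an arrangement of $(1,-1,0,0,0)$, as required, or one of the $10$ arrangements of $\pm(1,1,1,1,-1)$.
- *$\ell=4$.* Modulo $4$, each of $u,v$ is one of the $20$ arrangements of $(1,-1,0,0,0)$ or one of the $60$ arrangements of $r$. We need $v$ of the second kind. If $u$ is of the first kind this always holds, because $C$ sends roots to vectors of norm $10$. Otherwise it fails for at most $20$ of the $60$ arrangements.

Since $1/2+1/3<1$, a suitable $v$ exists. This proves Theorem A. ∎

## 5. Proof of Theorem B

We use two published results. The first is due to Grynkiewicz, Philipp and Ponomarenko [GPP].

**(GPP)** *Let $G$ be a finite cyclic group generated by the differences of $z_1,\dots,z_n$, where $n\ge|G|$. Then every element of $G$ has the form $\sum i z_{\sigma(i)}$ with $\sigma\in S_n$, unless $n=|G|$ and the $z_i$ are $a,\dots,a,a+b,a-b$ in some order.*

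The second is the Kloosterman–Tartakowsky theorem with congruence conditions ([M]; see also [CO, Theorem 4.9]).

**(KT)** *Let $P$ be a quadratic polynomial in at least four variables, with integer coefficients and positive definite quadratic part. Then $P$ represents every sufficiently large $N$ for which $P(x)\equiv N$ has a nonsingular solution modulo every prime.*

### 5.1. A fixed weight

We first prove Theorem B with a threshold depending on $(e,\Lambda)$. Let $g=\gcd(e,\ell)$.

*Step 1: residues modulo $g$.* Every element of the orbit has the form $y+\ell q$, where $q\in\mathsf A_{e-1}$ and $y$ is a rearrangement of $(f_1,\dots,f_e)$. By (2), its size is congruent modulo $g$ to
$$|y|=\sum pf_p-\sum py_p.$$
The differences of the $f_p$ generate $\mathbb Z/g$. By (GPP), every class modulo $g$ occurs unless $\Lambda$ is exceptional.

If $\Lambda$ is exceptional, then $g=e$ and $b$ is a unit. Moreover $|y|\equiv b(i-j)-b(i'-j')$, where $i'\ne j'$ are the new places of the two special entries. So exactly the class $b(i-j)$ is missed.

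*Step 2: a nondegenerate linear term.* We claim that each attained class contains some $|y|$ for which the linear form $(v,\cdot)/g$ on $\mathsf A_{e-1}$ is nonzero modulo every prime $\pi\mid K$.

The values of this form are generated by the numbers
$$(e/g)(y_{p+1}-y_p)-\ell/g.$$
So the condition is automatic if $\pi$ divides $e/g$. It is also automatic if $\pi$ divides $\ell/g$, since the differences of $y$ have gcd $1$.

Otherwise the same power $P=\pi^k$, with $k\ge1$, exactly divides $e$ and $g$. The condition then fails precisely when $y_p\equiv a+up\pmod\pi$ for some $a$, where $u$ is the unit $(\ell/g)(e/g)^{-1}$. Call such a $y$ *$\pi$-linear*.

Permute entries only within cosets of the subgroup of order $P$ in $\mathbb Z/e$. This preserves $\sum py_p$ modulo $g/P$. It also preserves linearity or nonlinearity at all other primes. So we may treat the primes one at a time.

Suppose $y$ is $\pi$-linear. Write the entries on a coset as $z_x$, $x\in\mathbb Z/P$. Modulo $\pi$ they form a nonconstant linear function of $x$. We must destroy $\pi$-linearity while preserving, modulo $P$, the total of $\sum xz_x$ over the cosets.

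- *$P=\pi\ge5$.* Replace $z_x$ by $z_{-x}$ on one coset. The sum is $0$ before and after.
- *$P=3$.* There are at least two cosets. Replace $z_x$ by $z_{x+1}$ on one of them.
- *$P=2$ or $4$.* There are at least three cosets. Two of them contain $P$ disjoint transpositions $(x,x+1)$. By the pigeonhole principle, some nonempty subfamily changes the total by $0$ modulo $P$. Apply it. Some entries change parity and the third coset is untouched, so the result is not $\pi$-linear.
- *$k\ge2$ and $P\ge8$.* On one coset choose disjoint pairs of places, with $\pi-1$ pairs whose difference has valuation $j$, for each $0\le j<k$. For odd $\pi$, take $\{x,\pi-1+x\pi\}$ and $\{x+\pi^j,x+2\pi^j\}$ for $0\le x\le\pi-2$ and $1\le j<k$. For $\pi=2$, take $\{0,3\}$ and $\{\pm2^{j-1}\}$ for $1\le j<k$.

  Rearrange the coset so that each pair holds entries incongruent modulo $\pi$. Exchanging such a pair changes the sum by an element of valuation $j$. The subset sums of $\pi-1$ nonzero residues cover $\mathbb Z/\pi$. So we can restore the sum modulo $\pi,\pi^2,\dots,P$ in turn. The pairs with $j=1$ prevent $\pi$-linearity.

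This proves the claim.

*Step 3: large sizes.* For such a $y$, apply (KT) to
$$(K/g)\,Q(q)+(v,q)/g$$
on $\mathsf A_{e-1}$, which has rank at least $4$. Modulo a prime dividing $K$, this polynomial is a nonzero linear form. Modulo any other prime its quadratic part is nondegenerate, and completing the square shows that it takes every value at a nonsingular point. By (2), every large $N\equiv|y|\pmod g$ is a size.

### 5.2. Uniformity in $e$

For bounded $e$ and $M$ there are only finitely many weights. So the following proposition completes the proof.

**Proposition 4.** *For every $M$ there are $e_0$ and $N_1$ such that, if $e\ge e_0$, $\gcd(m_i)=1$ and all $m_i\le M$, then every $N\ge N_1$ is a size.*

*Proof.* Implied constants depend only on $M$, and $e$ is large. Places and nodes are read modulo $e$. For a set $X$ of places within an interval, write $I(X)$ and $R(X)$ for $I$ and $R$ of the corresponding entries of $f$.

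Some arc of at most $e/4$ nodes has $\sum m_i\ge\ell/5$. Let $c$ be a node of this arc with $m_c>0$. Choose at most $M$ further nodes so that the chosen $m_i$ have gcd $1$. Mark the places $i,i+1$ for each chosen node $i$, including $c$.

*Step 1: fine adjustment.* Put $M'=2M(2M+3)$. We construct $O(1)$ disjoint sets $X$ of places, called *groups*, each of diameter $O(1)$, such that:

- their union contains no $2M+3$ consecutive places;
- the sumset $\sum I(X)$ contains $M'$ consecutive integers.

Given $\mu$, enlarge each run of marked places to a group of more than $\mu$ places. Do this by adding nearby places that are not adjacent to any place in use.

For each $m\le\mu$, (GPP) shows that $I(X)$ modulo $m$ is the subgroup generated by the differences of the entries in $X$. Hence $\sum I(X)$ meets every class modulo $m$. It lies in $[0,C(\mu)]$, where $C(\mu)$ depends only on $\mu$ and $M$.

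It now suffices to add $L(\mu)=C(\mu)+M'$ two-element groups whose entries all have the same difference $m\in[1,\mu]$. We require that they neither meet nor adjoin each other or the earlier groups. They contribute $\{0,m,\dots,L(\mu)m\}$, so the sumset then contains $[C(\mu),L(\mu)]$.

To find them, choose $L'$ large in terms of $M$, and then $T$ large in terms of $M$ and $L'$. If at least $L'$ nodes within distance $T$ of $c$ have $m_i>0$, the pigeonhole principle supplies pairs $\{i,i+1\}$, with $\mu=M$. Otherwise the pairs $\{c-j,c+1+j\}$, $0\le j\le T$, all have differences in $[1,ML']$. The pigeonhole principle then supplies pairs with $\mu=ML'$.

*Step 2: long intervals.* By van der Waerden's theorem, any sufficiently long interval of $O(1)$ places contains five entries in arithmetic progression, possibly constant. Choose five such places, away from the groups and at distance more than $e/3$ from $c$. Treat them as one more group, which will stay in order. Cover the groups by disjoint intervals of total length $O(1)$, with each group inside one interval.

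For $\rho\le e/4$, let $J$ be the union of $[c-\rho,c+1+\rho]$ and those covering intervals that meet it. Let $\Delta_\rho\ge1$ be the total increase of $f$ on $J$.

In each covering interval outside $J$, rearrange the entries so that each group is a nondecreasing block. Inside $J$, move the groups to the right end as nondecreasing blocks, and keep the other entries in order as a block $z$. The resulting configuration has size $O(\rho\Delta_\rho)$.

The steps of $z$ are at most $M'/2$, and $R(z)=R(J)-O(\rho\Delta_\rho)$. By Lemma 3(a) and Step 1, permuting $z$ and the groups of Step 1 gives every size from $O(\rho\Delta_\rho)$ up to $R(z)$.

The node $c$ alone gives $R(J)\ge\rho^2$. Also, at least half of the increase on $J$ occurs at distance at least $\Delta_\rho/(4M)$ from its ends, so $R(J)\gg\rho\Delta_\rho^2$. Taking the geometric mean,
$$R(J)\gg\rho^{3/2}\Delta_\rho.$$

Since $\Delta_{\rho+1}=\Delta_\rho+O(1)$, the intervals of sizes for successive $\rho$ overlap once $\rho$ exceeds a constant. At $\rho=\lfloor e/4\rfloor$ we have $\Delta_\rho\ge\ell/5$. So we obtain every size in an interval $[N_1,N_2]$, with $N_1=O(1)$ and $N_2\gg K\sqrt e$.

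All these configurations satisfy Lemma 2 with the same $t=O(K)$. For large $e$, the interval $[N_1,N_2]$ and its translates by $KA+t$, $A\ge1$, cover all $N\ge N_1$. ∎

## 6. Proof of Theorem C

The sizes of $\Lambda_0$ are the values of $\frac h2|q|^2-\mathrm{ht}(q)$ on the translation lattice of $W$, where $h$ is the Coxeter number [CG, Corollary 8.2]. The lattices and simple roots are tabulated in [BCG].

For $n\le2$ these values have density zero, by the Landau–Bernays theorem on binary forms. Types $A_n^{(1)}$ and $C_n^{(1)}$ were discussed in §1.

Write $\langle c;b_1,\dots,b_n\rangle$ for the polynomial $\sum(cq_i^2-b_iq_i)/2$ on $\mathbb Z^n$. It represents $N$ exactly when
$$8cN+\sum b_i^2=\sum X_i^2\quad\text{with }X_i\equiv\pm b_i\pmod{2c}.\tag{5}$$
If some $b_i$ equals $c$, the substitution $q_i\mapsto1-q_i$ shows that requiring $\sum q_i$ to be even does not change the set of values.

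Let $G_c$ be this polynomial when $b$ runs over $0<b<c$, $b\equiv c\pmod2$. The tables give:

- $G_{2n+1}$ for $A_{2n}^{(2)}$, and $G_{2n+2}$ for $D_{n+1}^{(2)}$;
- $G_c+\langle c;c\rangle$ for $A_{2n-1}^{(2)}$ (with $c=2n-1$) and for $B_n^{(1)}$ (with $c=2n$);
- $G_c+\langle c;0,c\rangle$ for $D_n^{(1)}$ (with $c=2n-2$).

For $F_4^{(1)}$ and $E_6^{(2)}$ the lattice is $\mathsf D_4$, with $h=12$ and $h=9$. After reordering coordinates, the height is the inner product with $(8,3,2,1)$ and $\frac12(11,5,3,1)$ respectively. The reflection in $(1,-1,-1,1)$ preserves $\mathsf D_4$, and sends these vectors to $(6,5,4,-1)$ and $\frac12(9,7,5,-1)$. So these two types give $\langle12;2,8,10,12\rangle$ and $\langle9;1,5,7,9\rangle$.

### 6.1. Classical types with $c\ge11$

Put $k=\lfloor(c-1)/2\rfloor$, so that
$$G_c=\sum_{j=1}^k\Big(c\binom{q_j}2+jq_j\Big).$$
Let $S$ be the set of values at vectors having five consecutive equal coordinates. By Lemma 1, we may use the covering principle with $K=c$ and $E=S+\{\pm1,\dots,\pm4,c\pm6\}$.

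If $k\ge6$, then $S$ contains $0$ and $1$, and also $j$ and $c-j$ for $6\le j\le k$. So the elements of $E$ up to $c+6$ meet every class. The subset sums of $1,\dots,k$ are values, and they cover $[0,c+6]$.

If $c=11$ or $12$, then $S$ contains $0$ and $15$. So the elements of $E$ up to $19$ meet every class. The subset sums of $1,2,3,c-5,c-4$ are values, and they cover $[0,19]$.

### 6.2. Classical types with $c\le10$, and $E_6^{(2)}$

*$c=6,8$.* Sun [S] proved that $\sum_{j=1}^3q_j(aq_j+j)$ represents all nonnegative integers for $a=3$ and $a=4$. Up to signs, these are $G_6+\langle6;6\rangle$ and $G_8$.

*$c=5,7$.* Here the polynomial is $\langle c;1,3,5\rangle$. Write $8cN+35$ as a sum of three odd squares with no common factor. Reduction modulo $c$ forces their roots to be $\pm1,\pm3,\pm5$ modulo $2c$, in some order.

*$c=10$.* We need $20N+30=\sum_{j=1}^4X_j^2$ with $X_j\equiv\pm j\pmod{10}$. Write $4N+2=a^2+b^2+4z^2$ with $a,b$ odd. Then
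$$20N+30=5(a^2+b^2)+20(z^2+1).$$
By factorisation in $\mathbb Z[i]$, each summand is a sum of two squares prime to $5$. The first pair is odd, hence congruent to $\pm1,\pm3$. The second is even, hence congruent to $\pm2,\pm4$.

*$c=9$ and $E_6^{(2)}$.* Write $N=3m+(\varepsilon^2-1)/24$ with $\varepsilon\in\{1,5,7\}$ and $m\ge0$. Put $T=72m+27$ for $G_9$, and $T=72m+51$ for $E_6^{(2)}$.

A primitive representation gives $T=x^2+y^2+z^2$ with $x\equiv y\equiv z\equiv1\pmod6$. Let $w=(x+y+z)/3$. Reducing $T$ modulo $9$ shows that $w\equiv5$ or $w\equiv3\pmod6$, respectively. Since $x+z-2y=3(w-y)$, and cyclically, the numbers $x-y,\ y-z,\ z-x$ are congruent to $0,6,12$ modulo $18$ in some order. The vector
$$X=(\varepsilon+x-y,\ \varepsilon+y-z,\ \varepsilon+z-x,\ 3w)$$
therefore has the residues required in (5). Its norm is $3\varepsilon^2+3T$, which equals $72N+84$ or $72N+156$, as required.

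### 6.3. Types $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$

In Bourbaki's coordinates the root lattice contains $\mathsf A_4$ on the first five coordinates. The height is the inner product with, respectively,
$$(0,1,2,3,4,-4,-4,4),\quad(0,1,2,3,4,5,-\tfrac{17}2,\tfrac{17}2),\quad(0,1,2,3,4,5,6,23).$$
A root $\beta$ has size $h-\mathrm{ht}\,\beta$. Let $S$ consist of $0$ and the sizes of the roots whose first five coordinates are equal.

| Type | $h$ | Heights of such roots include | $S$ includes |
|---|---|---|---|
| $E_6$ | 12 | $\pm11$ | 0, 1, 23 |
| $E_7$ | 18 | $\pm6,\pm11,\pm17$ | 0, 1, 7, 12, 24, 29 |
| $E_8$ | 30 | $\pm11,\pm18,\pm28,\pm29$ | 0, 1, 2, 12, 19, 41, 48, 58 |

By Lemma 1, we may use the covering principle with $K=h$ and $E=S+\{\pm1,\dots,\pm4,h-6\}$. In each row, the elements of $E$ below $2h$ meet every class.

The roots give all sizes in $[1,2h-1]$ except $h$. The size $h$ occurs because $0\in E$. Hence all three types are universal.

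### 6.4. Type $F_4^{(1)}$

We need
$$24N+78=X_1^2+X_5^2+X_4^2+X_6^2,\qquad X_j\equiv\pm j\pmod{12}.$$
By inspection there is no solution for $N=4$.

Let $m=N+1\ne5$. Take $x=2,1,0,1,2,3$ according as $m\equiv0,1,2,3,4,5\pmod6$. Then $T=4(m-x^2)+9$ is positive, $T\equiv1\pmod8$, and $T\not\equiv1\pmod3$.

So $T$ is the sum of the squares of three integers whose sum is a multiple $3a$ of $3$. Subtracting $a$ from each of them gives a vector of $\mathsf A_2$, whose norm has the form $2(Y^2+3d^2)$. Thus
$$T=3a^2+2Y^2+6d^2.$$
Reduction modulo $8$ shows that $a$ and $d$ are odd and that $Y=2y$ is even. If $x=0$, then $T\equiv2\pmod3$, so $y\ne0$. Hence $x^2+2y^2>0$ in all cases.

By factorisation in $\mathbb Z[\sqrt{-2}]$, we can write $3(x^2+2y^2)=b^2+2c^2$ with $3\nmid bc$. Then
$$(3a+2b)^2+(3a-2b)^2+(4c)^2+(6d)^2=6T+24x^2=24N+78.$$
Since $(3a+2b)(3a-2b)\equiv5\pmod{12}$, the four numbers have the required residues. This proves Theorem C. ∎
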